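\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}

\title{Continuum Percolation on Poisson Lines in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a nontrivial phase transition for the Boolean model of a Cox point
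process on any stationary Poisson line process in $\R^d$, $d\ge2$, whose lines
are not all parallel. For balls of unit diameter and line intensity $\mu$, the
critical intensity $\lambda_c$ of points per unit length is of order
$\log(1+1/\mu)$ for all $\mu>0$. As $\mu\to\infty$, the product $\mu\lambda_c$
converges to the critical intensity of the Poisson--Boolean model. For sparse
planar Manhattan grids we determine $\lambda_c$ to first order, which proves a
conjecture of Jahnel, Jhawar and Vu on differing street intensities. The main
tool is a multiscale bound on negative moments of conditional blocking
probabilities.
\end{abstract}

\section*{Introduction}

Place a ball of fixed radius around each point of a homogeneous Poisson process
in $\R^d$. The union of these balls, known as the Poisson--Boolean model
\cite{Gil61}, acquires an unbounded component at a positive and finite critical
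intensity. In models of urban wireless networks the points are instead confined
to a random street system, so that they form a Cox process. General percolation
criteria are available when the street system is stabilizing \cite{HJC19}.
Poisson line processes are not stabilizing, since a single line affects regions
that are arbitrarily far apart.

Jahnel, Jhawar and Vu \cite{JJV23} treated the planar Manhattan grid, which has
vertical and horizontal streets of intensities $\mu_x$ and $\mu_y$. Building on
Hoffman's work on stretched lattices \cite{Hof05}, they proved phase transitions
in the intensity $\lambda$ of points per unit length and in the common street
intensity $\mu_x=\mu_y$. For fixed $\mu_x$ and $\lambda$ they obtained
percolation for large $\mu_y$ and conjectured its absence for small $\mu_y$.
They also left open the subcritical phase in higher dimensions, where planar
duality is unavailable, and the case of general Poisson lines; see also
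\cite[Section~9]{HSST}. Very recently, Hirsch and Jahnel \cite{HJ26} settled
the planar isotropic case. For line intensity $\mu$ and fixed radius they
showed that
\[
\frac{c}{\max\{1,\mu\}}\le\lambda_c(\mu)\le
\frac{C\,(1+\log^+(1/\mu))}{\max\{1,\mu\}},
\]
leaving the logarithmic factor open.

We prove that $\lambda_c(\mu)$ is of order $\log(1+1/\mu)$ in every dimension
and for every directional distribution other than a point mass. This closes the
logarithmic gap and removes both planarity and isotropy. We also identify the
constant for dense streets and, in the Manhattan grid, for sparse streets. The
latter result contains the conjecture just mentioned.

Our multiscale argument conditions only on those lines that are nearly
perpendicular to a thin plate, and bounds a negative moment of the conditional
probability that the plate is not crossed. Finner's inequality \cite{Fin92}
carries this bound to larger scales with a summable loss in the exponent.
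Several ingredients have precedents. Triples of unaligned boxes are used for
Poisson cylinders by Alves and Teixeira \cite{AT21}; see also \cite{HST15}.
Conditioning on lines shared by distant boxes appears in \cite{HJ26}. Recursive
tail bounds for conditional probabilities, with slowly decreasing exponents,
appear in the work of Basu and Sly \cite{BS14}, and blocks adapted to the
environment are used there and in \cite{Hof05}. We do not use Hoffman's theorem.

The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:setting} introduces the model, states the results and
formulates a criterion for the absence of percolation in a discrete model.
\item Section~\ref{sec:super} proves the upper bounds on $\lambda_c$.
\item Section~\ref{sec:sub} proves the matching lower bounds.
\item Section~\ref{sec:plates} proves the criterion. It does not depend on
Sections~\ref{sec:super} and~\ref{sec:sub}.
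\end{itemize}

\section{Setting and main results}\label{sec:setting}

\subsection{The Poisson line model and main results}

A direction is a unit vector up to sign, and $B(x,t)$ is an open Euclidean ball.

\begin{defn}[Poisson line model]
Let $d\ge2$ and $r,\mu,\lambda>0$, and let $\rho$ be a probability measure on
directions. Let $\omega$ be a Poisson process of lines in $\R^d$ with intensity
measure
\[
\mu\int\rho(\mathrm du)\int_{u^\perp}\mathbf 1\{y+\R u\in\cdot\,\}\,\mathrm dy .
\]
Write $\Lambda(A)$ for the total length of these lines in $A$. Given $\omega$,
let $\Psi$ be a Poisson process with intensity measure $\lambda\Lambda$, and put
$\Xi:=\bigcup_{p\in\Psi}B(p,r)$. We say that $\Xi$ \textbf{percolates} if it has
an unbounded component, and set
\[
\lambda_c(r,\mu):=\inf\{\lambda>0:\P(\Xi\text{ percolates})>0\}.
\]
\end{defn}

\begin{rem*}
As in \cite{JJV23}, lines of $\omega$ are called \textbf{streets} and points of
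$\Psi$ \textbf{pedestrians}. The Manhattan grid model is the case $d=2$,
$\mu=\mu_x+\mu_y$, in which $\rho$ gives mass $\mu_x/\mu$ to the vertical and
$\mu_y/\mu$ to the horizontal direction.
\end{rem*}

\begin{lem}[Scaling and zero--one law]\label{lem:scaling}
We have $\lambda_c(r,\mu)=(2r)^{-1}\lambda_c(\frac12,(2r)^{d-1}\mu)$. The
probability that $\Xi$ percolates is $0$ or $1$.
\end{lem}

\begin{proof}
For the first claim, divide all lengths by $2r$. For the second, choose a
direction $v$ that is not an atom of $\rho$. For any ball $B$, the expected
number of streets meeting both $B$ and $B+nv$ tends to $0$ as $n\to\infty$.
Hence $\Xi$ is mixing under translation by $v$.
\end{proof}

From now on $r=\frac12$, so two balls overlap when their centers are at distance
less than $1$. We write $\lambda_c(\mu)$, or $\lambda_c(\mu_x,\mu_y)$ for the
Manhattan grid. Let $I_*\in(0,\infty)$ be the critical intensity of the
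Poisson--Boolean model in $\R^d$ with radius $\frac12$.

\begin{thm}[Critical intensity in every dimension]\label{thm:main}
Let $d\ge2$ and suppose that $\rho$ is not a point mass.
\begin{enumerate}
\item There are $c=c(d)>0$ and $C=C(d,\rho)<\infty$ such that, for all $\mu>0$,
\[
c\log(1+1/\mu)\le\lambda_c(\mu)\le C\log(1+1/\mu).
\]
\item We have $\lim_{\mu\to\infty}\mu\lambda_c(\mu)=I_*$.
\end{enumerate}
\end{thm}

\begin{proof}
Part~2 combines Propositions~\ref{prop:super-dense} and~\ref{prop:sub-dense}.
The lower bound in Part~1 is Proposition~\ref{prop:sub-all}. The upper bound
follows from Part~2 for large $\mu$ and from Proposition~\ref{prop:super-all}
for the remaining $\mu$.
\end{proof}

The assumption on $\rho$ is necessary. If all streets are parallel and $\mu$ is
small, they split into finite bundles that do not interact, and
$\lambda_c(\mu)=\infty$.

\begin{thm}[Sparse Manhattan grids]\label{thm:manhattan}
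Fix $\bar\mu<\infty$. As $\min\{\mu_x,\mu_y\}\to0$, uniformly in
$\mu_x,\mu_y\le\bar\mu$,
\[
\lambda_c(\mu_x,\mu_y)=(1+o(1))
\sqrt{\log\frac1{1-\e^{-\mu_x}}\cdot\log\frac1{1-\e^{-\mu_y}}}\,.
\]
\end{thm}

\begin{proof}
Combine Propositions~\ref{prop:super-manhattan} and~\ref{prop:sub-manhattan}.
\end{proof}

Thus $\lambda_c(\mu,\mu)\sim\log(1/\mu)$ as $\mu\to0$, whereas for fixed $\mu_x$
the critical intensity diverges like $\sqrt{\log(1/\mu_y)}$. Since $\Xi$ is
monotone in the street intensities, we obtain the following. Its second part was
conjectured in \cite[Section~1.4]{JJV23}.

\begin{cor}[Varying the street intensities]\
\begin{enumerate}
\item In the setting of Theorem~\ref{thm:main}, for every $\lambda>0$ there is
$\mu_c\in(0,\infty)$ such that, almost surely, $\Xi$ percolates if $\mu>\mu_c$
and does not if $\mu<\mu_c$.
\item For all $\mu_x,\lambda>0$ and all sufficiently small $\mu_y>0$, the
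Manhattan grid model almost surely does not percolate.
\end{enumerate}
\end{cor}

\subsection{Line-driven colorings}

Consider a random black and white coloring of $\Z^d$, defined jointly with a
Poisson line process $\omega$. An event is \textbf{located in} $D\subset\R^d$ if
it is determined by the colors of finitely many sites $x$ with
$B(x,2d)\subset D$. An event is \textbf{white} if it depends on finitely many
colors and is preserved when black sites turn white.

\begin{defn}[Line-driven coloring]\label{def:driven}
The coloring is \textbf{line-driven} if the following hold.
\begin{enumerate}
\item If $E$ is located in $D$, then $\P(E\mid\omega)$ depends only on the lines
meeting $D$.
\item Given $\omega$, events located in disjoint sets are independent, and white
events are positively correlated.
\item Either $\P(E\mid\omega)$ is nonincreasing in $\omega$ for all white $E$,
or it is nondecreasing in $\omega$ for all white $E$.
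\end{enumerate}
\end{defn}

A \textbf{black path} is a self-avoiding sequence of black sites whose steps have
maximum norm $1$. For $x\in\R^d$, let $\A(x,L)$ be the event that a black path
joins $B(x,L)$ to the complement of $B(x,2L)$.

\begin{thm}[Moment criterion]\label{thm:criterion}
There are $s_0\ge2$, $\eps_0\in(0,1)$ and $L_0<\infty$, depending only on $d$,
with the following property. If a line-driven coloring satisfies
\begin{equation}\label{eq:criterion}
\E\big[\P(x\text{ is white}\mid\omega)^{-s_0}\big]\le1+\eps_0
\qquad\text{for all }x\in\Z^d,
\end{equation}
then $\P(\A(x,L))\le L^{-2}$ for all $x\in\R^d$ and $L\ge L_0$. In particular,
almost surely there is no infinite black path.
\end{thm}

The proof is given in Section~\ref{sec:plates}. For use in the applications,
define $p_0\in(\frac12,1)$ by $p_0^{-s_0}=1+\eps_0/2$.

\subsection{Outlook}

For general street systems we do not determine the constant in the sparse
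limit. Theorem~\ref{thm:manhattan} confirms the following for planar Manhattan
grids.

\begin{conjecture}[Sparse streets]
In the setting of Theorem~\ref{thm:main}, $\lambda_c(\mu)\sim\log(1/\mu)$ as
$\mu\to0$.
\end{conjecture}

Two further conjectures in \cite[Section~1.4]{JJV23} are not settled here. The
first says that, for fixed $\mu_x+\mu_y$, the critical intensity is strictly
increasing in $|\mu_x-\mu_y|$. The second amounts to
$\sup_\mu2\mu\lambda_c(\mu,\mu)=I_*$. Theorem~\ref{thm:main} proves this with
the supremum replaced by the limit $\mu\to\infty$, and therefore gives the
inequality ``$\ge$''.

\section{Existence of supercritical regimes}\label{sec:super}

In this section $\rho$ is not a point mass, and constants $c,C$ may depend on
$d$ and $\rho$ unless stated otherwise. A street segment of length $T\ge1$ is
\textbf{covered} if each of its $\lceil4T\rceil$ equal parts carries a
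pedestrian. Then all points at distance less than $\frac14$ from the segment lie
in $\Xi$. Given $\omega$, this has probability at least
\begin{equation}\label{eq:cover}
q(\lambda,T):=(1-\e^{-\lambda/5})^{5T}\ge1-5T\e^{-\lambda/5}.
\end{equation}
For $x\in\Z^d$ put $Q_x:=Tx+[-T/2,T/2)^d$ and $Q_x^+:=Tx+[-2T,2T)^d$. We use the
domination theorem of \cite{LSS97}: for all $k\in\N$ and $p<1$ there is $p'<1$
such that every $k$-dependent family of events on $\Z^2$ with probabilities at
least $p'$ stochastically dominates an independent family with
probabilities~$p$.

\subsection{Bridging irregular blocks in the plane}

Let $d=2$. Fix two sets of directions of positive $\rho$-measure, such that
directions from different sets make an angle of at least some $\alpha>0$. The
corresponding streets are said to be of type $1$ and type $2$. Split $\Psi$ into
conditionally independent parts $\Psi'$ and $\Psi''$ with intensities
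$\lambda'+\lambda''=\lambda$. Let $\Xi'$ be the union of the balls around
$\Psi'$.

\begin{lem}[Bridging]\label{lem:bridge}
For every $k\in\N$ there are $\eps_1>0$ and $C_1<\infty$, depending only on $k$
and $\alpha$, such that $\Xi$ percolates almost surely if the following hold for
some $T\ge1$.
\begin{enumerate}
\item Each $x\in\Z^2$ is declared \textbf{regular} on an increasing event of the
streets meeting $Q_x^+$. If $x$ is regular, streets of both types meet $Q_x$.
Moreover,
\[
\P(x\text{ is irregular})\le\eps_1\,q(\lambda'',T)^{C_1}.
\]
\item Given $\omega$, there is a $k$-dependent family of events $G_x$, indexed
by the regular sites, with probabilities at least $1-\eps_1$. On $G_x$ a point
$p_x\in Q_x$ of some street is specified. If $x,y$ are nearest neighbors and
$G_x\cap G_y$ occurs, then $p_x$ and $p_y$ are connected in $\Xi'$.
\item Given $\omega$, the process $\Psi''$ is independent of
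$(\Psi',(G_x,p_x)_x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $q:=q(\lambda'',T)$. Constants in this proof depend only on $\alpha$.
Given $\omega$, color the sites independently. A regular site is white with
probability $p_0$, and an irregular one with a probability $\beta\le\frac14$ to
be chosen. For small $\eps_1$, the domination theorem lets us arrange that $G_x$
occurs at every white regular site, with the colors of irregular sites
conditionally independent of everything else. An \textbf{island} is a
nearest-neighbor component of white irregular sites. All islands are finite
because $\beta\le\frac14$. In Steps~1 and~2 we condition on $\omega$, $\Psi'$,
$(G_x,p_x)_x$ and the colors of the regular sites.

\emph{Step 1: Detours.} Let $x\ne y$ be regular sites at which $G_x$ and $G_y$
occur. Choose streets of both types through $Q_x$, and likewise through $Q_y$.
The two streets of $x$ meet within distance $CT$ of $Q_x$. The street carrying
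$p_x$ makes an angle of at least $\alpha/2$ with one of them, and so meets it
within distance $CT$ of $Q_x$. The same holds for $y$. Finally, the type~1 street
of $x$ meets the type~2 street of $y$ within distance $CT|x-y|$ of $Q_x$. Thus a
route of length at most $CT|x-y|$ along streets joins $p_x$ to $p_y$.

Cut all streets into \textbf{pieces} of length $T$. Let $\K$ be a connected set
of $n$ irregular sites. By walking around a spanning tree, we can list the
regular neighbors $x$ of $\K$ at which $G_x$ occurs so that successive distances
sum to at most $Cn$. Hence there is a set $R(\K)$ of at most $C_2n$ pieces, all
within distance $C_2nT$ of $T\K$, whose union connects the corresponding points
$p_x$. Let $X$ be the union of the sets $R(\K)$ over all islands $\K$.

\emph{Step 2: Domination.} Let $Y$ be the union of $X$ and an independent random
set containing each piece independently with probability $q/2$. For finite sets
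of pieces $D'\subset D$,
\[
\P(Y\cap D=D'\mid\text{colors})
=\mathbf 1\{X\cap D\subset D'\}\,(q/2)^{|D'\setminus X|}(1-q/2)^{|D\setminus D'|}.
\]
Turning an island $\K$ of size $n$ black leaves the other islands unchanged. It
removes at most $C_2n$ pieces from $X$, so the displayed quantity is afterwards
at least $(q/2)^{C_2n}$ times its previous value. Therefore
\[
\P(\K\text{ is an island}\mid Y\cap D=D')
\le\Big(\frac{\beta}{1-\beta}\Big)^n(2/q)^{C_2n}.
\]
A given piece $e\notin D$ belongs to $R(\K)$ for at most $C^n$ connected sets
$\K$ of size $n$. With $\beta:=cq^{C_2+1}$ and $c$ small, we get
\[
\P(e\in Y\mid Y\cap D=D')\le\frac q2+\sum_{n\ge1}(C\beta q^{-C_2})^n\le q .
\]
Revealing the pieces one at a time shows that $Y$, and hence $X$, is
stochastically dominated by the set of pieces covered by $\Psi''$. We may thus
assume that all pieces in $X$ are covered.

\emph{Step 3: Conclusion.} The coloring is line-driven with respect to
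$\omega/T$. Put $C_1:=s_0(C_2+1)$. For small $\eps_1$, the left side of
\eqref{eq:criterion} is at most
$p_0^{-s_0}+\eps_1q^{C_1}\beta^{-s_0}\le1+\eps_0$. A black circuit around
$[-n,n]^2$ forces $\A((j,0),j/2)$ for some integer $j>n$. By
Theorem~\ref{thm:criterion} and Borel--Cantelli, there is no such circuit for
large $n$. Planar duality now gives an infinite white nearest-neighbor path. It
visits infinitely many regular sites. Successive ones are adjacent to each other
or to a common island, so their points $p_x$ are connected in $\Xi$.
\end{proof}

\subsection{Arbitrary street intensity}

\begin{prop}[Existence of supercritical regime (1)]\label{prop:super-all}
We have $\lambda_c(\mu)\le C\log(2+1/\mu)$ for all $\mu>0$.
\end{prop}

\begin{proof}
By monotonicity we may assume $\mu\le1$. Take $T:=C_3/\mu$ and
$\lambda:=C_4\log T$, where $C_3$ and $C_4$ are large constants.

\emph{Case 1: $d=2$.} Put $\lambda'=\lambda''=\lambda/2$. Call $x$ regular if
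streets of both types meet $Q_x$. This fails with probability at most
$2\e^{-c\mu T}$. For regular $x$, choose one street of each type through $Q_x$
and a point $p_x\in Q_x$ on the first. Let $G_x$ be the event that both streets
are covered by $\Psi'$ inside $B(Tx,CT)$. Here $C=C(\alpha)$ is so large that
chosen streets of different types, belonging to equal or neighboring sites, meet
inside the balls of both sites. The dependence range $k$ depends only on
$\alpha$. By \eqref{eq:cover}, large $C_3$ and $C_4$ ensure
$q(\lambda'',T)\ge\frac12$ and all hypotheses of Lemma~\ref{lem:bridge}.

\emph{Case 2: $d\ge3$ and the support of $\rho$ spans a plane.} Project the
streets within distance $\frac14$ of this plane onto it. This gives a planar
model with street intensity $c\mu$. Two of their pedestrians whose projections
are at distance less than $\frac12$ are at distance less than $1$. The claim
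follows from Case~1 and Lemma~\ref{lem:scaling}.

\emph{Case 3: the support contains linearly independent $u_1,u_2,u_3$.} We use a
dynamic exploration in the manner of \cite{GM90}. Choose a linear map
$A\colon\R^d\to\R^3$ with $Au_i=e_i$. A street has type $i$ if it has a unit
direction vector $u$ with $|Au-e_i|_\infty<\frac1{100}$. Each type has positive
$\rho$-measure, and the angles between different types are bounded below. We
discard all other streets. For $v\in\Z^2$ put
\[
z_v:=T(v_1,v_2,-v_1-v_2),\qquad D_v:=z_v+[-3T,3T]^3 .
\]
The coordinates of $Au$ sum to at least $0.97$, while on $D_v$ the coordinate
sum lies in $[-9T,9T]$. So the image of a street under $A$ meets both $D_v$ and
$D_w$ only if $|v-w|\le k$, where $k$ is an absolute constant.

Label the directed edges of $\Z^2$ periodically, so that distinct edges with
equal labels have heads more than $k$ apart. Add one spare label, and give every
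street an independent uniform label. The \textbf{pool} of the edge $(v,w)$
consists of the streets with its label whose images meet $D_w$. Different pools
are restrictions of a Poisson process to disjoint sets, and so are independent.
We also split the pedestrians into four independent families of intensity
$\lambda/4$, one for each possible value of $w-v$.

A \textbf{reached} vertex $v$ comes with a point $p_v$ on a type~1 street such
that $|Ap_v-z_v|_\infty\le T$. With positive probability a street with the spare
label provides $p_0$, and we declare $0$ reached. We then repeatedly try an
untried edge $(v,w)$ from a reached to an unreached vertex. Starting at $p_v$,
make the following move for $i=1,2,3$. On the current street, which has type $i$,
let $\sigma$ be the segment of points $p$ with $|(Ap-z_w)_i|\le T/10$. Look in
the pool for a street of type $i+1$ (mod $3$) at distance less than $\frac14$
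from $\sigma$. Walk to a nearest point of $\sigma$ and step onto the new street.

Initially the image of the position is within $2T$ of $z_w$ in each coordinate.
Inductively, move $i$ involves a walk of length at most $3T$, and it changes each
coordinate other than the $i$-th by at most $3T/100+C\le T/10$. Hence the image
of the $\frac14$-neighborhood of $\sigma$ lies in $D_w$, and the final position
is an admissible point $p_w$. The attempt succeeds, and $w$ is reached, if all
three streets are found and, for each move, the street segment of length $6T$
centered at its starting point is covered by the family $w-v$. In that case
$p_v$ and $p_w$ are connected in $\Xi$.

Since $\sigma$ has length at least $cT$, each search fails with probability at
most $\e^{-c\mu T}$. No pool, and no family of pedestrians on a given street, is
used in two attempts. By \eqref{eq:cover}, for large $C_3$ and $C_4$ each attempt
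succeeds with conditional probability at least $\frac34$. The set of reached
vertices therefore dominates the cluster of the origin in Bernoulli bond
percolation on $\Z^2$ with parameter $\frac34$. This cluster is infinite with
positive probability.
\end{proof}

\subsection{Dense streets}\label{subsec:dense}

Given a point configuration in a cube, join two points if their distance is less
than $1$. Call a component of this graph \textbf{large} if its Euclidean diameter
exceeds $T/2$. For a homogeneous Poisson process of intensity $I'$, the following
events have probability tending to $1$ as $T\to\infty$; see \cite{PP96} and
\cite[Chapter~10]{Pen03}.
\begin{itemize}
\item[(E1)] If $I'<I_*$: the graph in $Q_0^+$ has no large component.
\item[(E2)] If $I'>I_*$: the graphs in $Q_0$ and in $Q_0^+$ each have exactly
one large component.
\end{itemize}
Fix $T$ and partition space into \textbf{cells} $\delta z+[0,\delta)^d$,
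$z\in\Z^d$, where $T/(2\delta)\in\N$. Call a Poisson process \textbf{balanced} if
every cell in $Q_0^+$ has intensity mass $I'\delta^d$. Such a process can be
coupled with the homogeneous one so that both have the same number of points in
each of these cells. Almost surely no two homogeneous points are at distance
exactly $1$ or $T/2$. Thus, as $\delta\to0$, the probabilities of (E1) and (E2)
for balanced processes converge uniformly to their homogeneous values.

For a cell $Q$, the variable $\Lambda(Q)$ is compound Poisson with mean
$\mu\delta^d$. Its summands are bounded and their law does not depend on $\mu$.
For every $\eta>0$, Chernoff's bound gives
\begin{equation}\label{eq:chernoff}
\P\big(|\Lambda(Q)/\mu-\delta^d|>\eta\big)\le2\e^{-c(\delta,\eta)\mu}.
\end{equation}

\begin{prop}[Existence of supercritical regime (2)]\label{prop:super-dense}
If $I>I_*$ and $\lambda=I/\mu$, then $\Xi$ percolates almost surely for all
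large $\mu$.
\end{prop}

\begin{proof}
Fix $I_*<I'<I''<I$. First let $d=2$, and put $\lambda':=I''/\mu$. Call $x$
regular if streets of both types meet $Q_x$ and every cell in $Q_x^+$ has
$\lambda'\Lambda$-mass at least $I'\delta^d$. In each cell with at least this
mass, thin $\Psi'$ independently to mass exactly $I'\delta^d$. Let $G_x$ be the
translate of (E2) for the thinned process, and let $p_x$ be a point of the large
component in $Q_x$. Since $Q_y\subset Q_x^+$ for neighbors $x,y$, the points
$p_x$ and $p_y$ are connected on $G_x\cap G_y$. Take $k=5$, and choose $T$ and
then $\delta$ so that $\P(G_x\mid\omega)\ge1-\eps_1$ at regular sites. By
\eqref{eq:chernoff}, the probability of being irregular is exponentially small
in $\mu$, whereas $q(\lambda'',T)$ is of order $\mu^{-5T}$. So
Lemma~\ref{lem:bridge} applies for large $\mu$.

Now let $d\ge3$. By Fubini's theorem we can rotate the coordinates so that
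$\rho(u_d=0)=0$. Choose $\tau>0$ with $I\rho(|u_d|\ge\tau)>I''$, and keep only
the streets with $|u_d|\ge\tau$. For $x\in\Z^2\times\{0\}^{d-2}$, consider the
event that every cell in $Q_x^+$ has intensity mass at least $I'\delta^d$ and
that the translate of (E2) holds after thinning as above. A retained street meets
the slab $\{|y_d|\le2T\}$ in a segment of length at most $4T/\tau$. Hence these
events are $k$-dependent under $\P$, with $k$ depending only on $d$ and $\tau$.
Choosing $T$, $\delta$ and $\mu$ in this order makes their probability
arbitrarily close to $1$. By the domination theorem they occur along an infinite
nearest-neighbor path, and so $\Xi$ percolates.
\end{proof}

\subsection{Sparse Manhattan grids}

For the Manhattan grid with $\mu_x,\mu_y\le\bar\mu$, write
\begin{equation}\label{eq:ab}
a:=-\log(1-\e^{-\mu_x}),\qquad b:=-\log(1-\e^{-\mu_y}),\qquad
a_0:=-\log(1-\e^{-\bar\mu}).
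\end{equation}
The regime of Theorem~\ref{thm:manhattan} is $a,b\ge a_0>0$ and
$\max\{a,b\}\to\infty$.

\begin{prop}[Existence of supercritical regime (3)]\label{prop:super-manhattan}
Let $\eps\in(0,\frac14)$. There is $\lambda_0(\eps,a_0)$ such that the Manhattan
grid model percolates almost surely whenever $\lambda\ge\lambda_0$ and
$(1-2\eps)\lambda>(1+2\eps)\sqrt{ab}$.
\end{prop}

\begin{proof}
Put $\delta:=1-\e^{-\eps a_0}$. An \textbf{$n$-highway} is a set of $n$ parallel
streets whose successive distances are at most $1-\delta$. A given interval of
length $n$ on the horizontal axis contains a vertical $n$-highway with
probability at least
\[
(1-\e^{-(1-\delta)\mu_x})^n\ge\big((1-\delta)\e^{-a}\big)^n\ge\e^{-(1+\eps)an},
\]
by concavity. Disjoint intervals are independent. By Borel--Cantelli, almost
surely $[0,\e^{(1+2\eps)an}]$ contains a vertical $n$-highway for all large $n$.

Condition on $\omega$, and fix such a highway and $H\in\N$. Its points at heights
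$0,\dots,H$ are the vertices of a rectangular grid graph. Call an edge open if it
lies in the union of the balls around pedestrians on the streets containing its
endpoints. A vertical edge is closed with probability at most
$p_1:=(1+\lambda)\e^{-\lambda}$. Indeed, either its lower endpoint lies in no such
ball, or it contains the top of a ball whose center is followed by a gap of
length at least $1$. A horizontal edge is open if each endpoint has a pedestrian
on its street within distance $\delta/2$. So every edge is closed with
probability at most $p_2:=\max\{p_1,2\e^{-\delta\lambda}\}$.

If no open path joins bottom and top, a self-avoiding closed dual path joins left
and right. There are at most $H3^j$ candidates with $j$ edges. Each candidate
crosses a vertical edge on each of the $n$ streets, and these $n$ edges are
independent. It also crosses at least $cj$ independent edges, for an absolute
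constant $c>0$, because the dependence range in the grid graph is bounded. It is
therefore closed with probability at most
$\min\{p_1^n,p_2^{cj}\}\le p_1^{(1-\eps)n}p_2^{\eps cj}$. For
$\lambda\ge\lambda_0$, the highway fails to be crossed with probability at most
\begin{equation}\label{eq:highway}
Hp_1^{(1-\eps)n}\sum_{j\ge1}(3p_2^{\eps c})^j\le H\e^{-(1-2\eps)\lambda n}.
\end{equation}

Let $W_k:=\e^{k\sqrt a}$ and $H_k:=\e^{k\sqrt b}$. Apply \eqref{eq:highway} with
$H=\lceil H_{k+1}\rceil$ and $n=\lfloor k/((1+2\eps)\sqrt a)\rfloor$. By the
assumption on $\lambda$, the bound is summable in $k$. So, for all large $k$, the
set $\Xi$ crosses $[0,W_k]\times[0,H_{k+1}]$ vertically. By symmetry it also
crosses $[0,W_{k+1}]\times[0,H_k]$ horizontally. The $k$-th vertical crossing
meets the $k$-th and $(k+1)$-st horizontal crossings, which yields an unbounded
component.
\end{proof}

\section{Existence of subcritical regimes}\label{sec:sub}

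\subsection{Arbitrary and dense streets}

In the next two proofs, a site is black on a local increasing event of $\Psi$.
These colorings are line-driven, by the independence properties of Poisson
processes and the Harris--FKG inequality \cite[Theorem~20.4]{LP17}.

\begin{prop}[Existence of subcritical regime (1)]\label{prop:sub-all}
There is $c(d)>0$ such that $\lambda_c(\mu)\ge c(d)\log(1+1/\mu)$ for all $\mu>0$
and all $\rho$.
\end{prop}

\begin{proof}
Color $x$ black if $x+[0,1)^d$ contains a pedestrian. If $\Xi$ percolates, there
is an infinite black path. The number $N$ of streets meeting this cube is Poisson
with mean at most $C\mu$, where $C=C(d)$, and
$\P(x\text{ is white}\mid\omega)\ge\e^{-\lambda\sqrt dN}$. For $t\in(0,1)$ and
$\lambda:=t\log(1+1/\mu)/(s_0\sqrt d)$, the left side of \eqref{eq:criterion} is
at most
\[
\E\,\e^{s_0\lambda\sqrt dN}\le\exp\big(C\mu[(1+1/\mu)^t-1]\big)\le\e^{Ct}.
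\]
Choose $t=t(d)$ small and apply Theorem~\ref{thm:criterion}.
\end{proof}

\begin{prop}[Existence of subcritical regime (2)]\label{prop:sub-dense}
If $I<I_*$ and $\lambda=I/\mu$, then for all large $\mu$, almost surely $\Xi$
does not percolate.
\end{prop}

\begin{proof}
Fix $I'\in(I,I_*)$ and use the notation of Section~\ref{subsec:dense}. Choose
$T>1$ and then $\delta$ so that (E1) has probability at least $p_0$ for every
balanced process. Color $x$ black if the graph on $\Psi\cap Q_x^+$ has a large
component. This coloring is line-driven with respect to $\omega/T$, and
percolation of $\Xi$ gives an infinite black path.

Let $E$ be the event that some cell in $Q_x^+$ has $\lambda\Lambda$-mass greater
than $I'\delta^d$. Outside $E$, the process $\Psi$ is dominated on $Q_x^+$ by a
balanced one, so $\P(x\text{ is white}\mid\omega)\ge p_0$. In any case this
probability is at least $\e^{-\lambda\Lambda(Q_x^+)}$. The left side of
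\eqref{eq:criterion} is thus at most
\[
p_0^{-s_0}+\P(E)^{1/2}\,\E\big[\e^{2s_0\lambda\Lambda(Q_x^+)}\big]^{1/2}.
\]
The last expectation is at most $\exp(C\mu(\e^{C\lambda}-1))$ with $C=C(d,T)$,
which stays bounded as $\mu\to\infty$. Since $\P(E)\to0$ by \eqref{eq:chernoff},
Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{Vacant circuits in sparse Manhattan grids}

To obtain the exact constant we use a separate renormalization, which turns a
stretched lattice of vacant paths into another such lattice. Put
$\psi_m(t):=-\log(1-\exp(-m\e^{-t}))$. The union of $m$ independent events, each
of probability at least $\e^{-t}$, has probability at least $\e^{-\psi_m(t)}$.
For all $s>0$,
\begin{equation}\label{eq:psi}
\e^{s\psi_m(t)}\le1+\Big(\frac{1+s}m\Big)^s\e^{st}.
\end{equation}
To see this, put $y:=m\e^{-t}$, so that the left side is
$(1-\e^{-y})^{-s}\le(1+1/y)^s$. This is at most $1+y^{-s}$ if $s\le1$, and at
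most $((1+s)/y)^s$ if $y\le s$. If $y>s>1$, use instead
$(1-\e^{-y})^{-s}\le1+2s\e^{-y}\le1+2s\e^{-s}(s/y)^s\le1+(s/y)^s$.

\begin{prop}[Existence of subcritical regime (3)]\label{prop:sub-manhattan}
Let $\eps\in(0,\frac14)$ and $\lambda=(1-4\eps)\sqrt{ab}$, with $a,b\ge a_0$ as
in \eqref{eq:ab}. If $\max\{a,b\}$ is large enough in terms of $\eps$ and $a_0$,
then the Manhattan grid model almost surely does not percolate.
\end{prop}

\begin{proof}
Assume $a\le b$. All asymptotics are for $b\to\infty$, uniformly in
$a\in[a_0,b]$. Put
\[
m_x:=\lfloor\e^{\eps\sqrt{ab}}\rfloor,\quad m_y:=\lfloor\e^{\eps b}\rfloor,\quad
s_x:=(1+\eps)\sqrt{a/b},\quad s_y:=(1+\eps)\sqrt{b/a},
\]
and $\tau_x:=(\log2)/s_x$, $\tau_y:=(\log2)/s_y$. Then
$s_x\log m_y\sim(1+\eps)\log m_x$. Since $a\ge a_0$, we also have
$\log(1+s_x)=o(\log m_y)$, $\tau_y=o(\log m_x)$ and $s_x\le m_x$. All four
statements remain true with $x$ and $y$ exchanged. It follows that
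\begin{equation}\label{eq:small}
\Big(\frac{1+s_x}{m_y}\Big)^{s_x}=o(1/m_x),\qquad
s_x\psi_{m_x}(\tau_y)=o(1/m_x),
\end{equation}
and likewise with $x$ and $y$ exchanged.

A \textbf{grid} consists of disjoint vertical strips, called columns, and
disjoint horizontal strips, called rows. Both are determined by $\omega$ and
indexed in order by $\Z+\frac12$. A column and a row intersect in a box.
Neighboring boxes are joined by an edge, which is open or closed. The hull of an
edge is the convex hull of its two boxes. We construct grids of levels
$0,1,2,\dots$ with the following properties.
\begin{enumerate}
\item[(i)] Given $\omega$, the edges of level $0$ are independent. At any level,
being open is an increasing function of the level-$0$ edges inside the hull.
\item[(ii)] Each open edge carries a path-connected subset of
$\R^2\setminus\Xi$ inside its hull. The sets of two open edges with a common box
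intersect.
\item[(iii)] Given $\omega$, a horizontal edge between the columns $i\pm\frac12$
is open with probability at least $\e^{-X_i}$. The variables $X_i\ge0$,
$i\in\Z$, are independent, those with $i\ne0$ are identically distributed, and
\[
\E\,\e^{s_xX_i}\le1+\frac1{10m_x}.
\]
The same holds for vertical edges, with variables $Y_j$ and with $s_y,m_y$.
\end{enumerate}

\emph{Level $0$.} Start at $t=0$. If no vertical street has its abscissa in
$(t,t+1)$, make this strip a column and replace $t$ by $t+1$. Otherwise move $t$
to the next street. Repeat, and proceed symmetrically to the left of $0$. The
first columns on either side get the indices $\pm\frac12$. Construct rows in the
same way, but with height $m_y$. Let $N_i$ and $N_j'$ count the vertical and
horizontal streets between successive columns and rows. These variables are
independent, and for $i,j\ne0$,
\[
\P(N_i\ge n)=\e^{-an},\qquad
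\P(N'_j\ge n)=(1-\e^{-m_y\mu_y})^n\le(m_y\e^{-b})^n\le\e^{-(1-\eps)bn}.
\]
Each of $N_0$ and $N'_0$ is a sum of two independent variables of the same kind.

Divide each row into $m_y$ lanes of height $1$. The \textbf{post} of a box is the
part of its vertical midline between the midlines of its lowest and highest
lanes. Posts are at distance at least $\frac12$ from all streets, so they avoid
$\Xi$. A vertical edge is open if the $N'_j$ streets between its boxes have no
pedestrian in its column. Then the segment between its posts avoids $\Xi$. A
horizontal edge is open if, in some lane of its row, the $N_i$ streets between
its boxes have no pedestrian. Then the midline of that lane joins its posts
outside $\Xi$. In both cases the edge carries the two posts and the joining
segment. This gives (i) and (ii).

For (iii), take $X_i:=\psi_{m_y}(\lambda N_i)$ and $Y_j:=\lambda N_j'$. Since
$s_x\lambda\le(1-3\eps)a$, the expectation $\E\,\e^{s_x\lambda N_i}$ is bounded
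in terms of $\eps$ and $a_0$. So \eqref{eq:psi} and \eqref{eq:small} give
$\E\,\e^{s_xX_i}=1+o(1/m_x)$. Since $s_y\lambda\le(1-3\eps)b$, we also have
$\E\,\e^{s_yY_j}=1+O(\e^{-2\eps b})=1+o(1/m_y)$.

\emph{Induction step.} For $j\ge1$, let group $j$ consist of the columns
$i+\frac12$ with $(j-1)m_x<i\le jm_x$. Its weight $S_j$ is the sum of the
corresponding $X_i$. Define groups $j\le-1$ by reflection. The columns
$\pm\frac12$ belong to no group. A group is \textbf{good} if $S_j\le\tau_x$, and
\textbf{bad} otherwise. The new columns are the convex hulls of the good groups,
with the indices $\pm\frac12$ given to the first ones on either side. New rows
are defined in the same way from $Y_j$, $m_y$ and $\tau_y$.

A new horizontal edge is open if a straight horizontal path of old open edges
crosses its whole hull, and each of its two boxes is crossed by a straight
vertical path of old open edges. It carries the union of the sets carried by
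these three paths. New vertical edges are defined symmetrically. Property (i) is
clear. Property (ii) holds because a horizontal and a vertical crossing of a new
box share an old box.

Let $T_i$ be $2\tau_x$ plus the weights of the bad groups between the new columns
$i\pm\frac12$, with $X_0$ added if $i=0$. By Harris' inequality, each of the
$m_y$ straight paths across the hull is open with probability at least
$\e^{-T_i}$. These paths are independent by (i). Similarly, each new box has
$m_x$ independent vertical paths, each open with probability at least
$\e^{-\tau_y}$. By Harris' inequality again, we may take
\[
X_i^{\rm new}:=\psi_{m_y}(T_i)+2\psi_{m_x}(\tau_y).
\]
Successive runs of bad groups are independent and identically distributed, and
$T_0$ involves only $X_0$ and the first run on each side. This gives the
independence and distribution properties in (iii). On a bad group
$\e^{s_xS_j}>2$, so
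\[
\E[\e^{s_xS_j};\,j\text{ bad}]\le2\,\E[\e^{s_xS_j}-1]\le2(\e^{1/10}-1)\le\tfrac14 .
\]
A run of bad groups thus contributes a factor of at most
$\sum_{n\ge0}4^{-n}=\frac43$, and
$\E\,\e^{s_xT_i}\le4\cdot(\frac43)^2\cdot\frac{11}{10}<8$. Now \eqref{eq:psi} and
\eqref{eq:small} give $\E\exp(s_xX_i^{\rm new})=1+o(1/m_x)$, uniformly in the
level. The argument for vertical edges is identical, so (iii) is preserved.

\emph{Conclusion.} At level $k$, the four edges between the boxes
$(\pm\frac12,\pm\frac12)$ are all open with probability at least
$\E\,\e^{-2X_0-2Y_0}\ge\e^{-1/s_x-1/s_y}$, by the inequalities of Harris and
Jensen. The central columns and rows are discarded at each step, so the four
hulls surround $(-k,k)^2$. If the edges are open, then by (ii) a closed curve in
$\R^2\setminus\Xi$ winds around this square. Letting $k\to\infty$ shows that
$\P(\Xi\text{ percolates})<1$, and Lemma~\ref{lem:scaling} completes the proof.
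\end{proof}

\section{Proof of the moment criterion}\label{sec:plates}

Fix a line-driven coloring and put
$V_x:=-\log\P(x\text{ is white}\mid\omega)$. Until the last subsection we assume
only that $\E\,\e^{2V_x}\le2$ for all $x$. Constants $C$, and the meaning of
``large'', depend only on $d$.

\subsection{Correlation inequalities and plates}

Finner's inequality \cite{Fin92} takes the following form for a Poisson process.
Let $f_1,\dots,f_m\ge0$ be functions of the restrictions of $\omega$ to sets of
lines $S_1,\dots,S_m$. If $t_j\ge0$ and $\sum_jt_j\mathbf 1_{S_j}\le1$, then
\begin{equation}\label{eq:finner}
\E\prod_jf_j^{t_j}\le\prod_j(\E f_j)^{t_j}.
\end{equation}
Here the independent coordinates are the restrictions of $\omega$ to the atoms of
the partition generated by the $S_j$.

For a set $S$ of lines, write $\P_S:=\P(\,\cdot\mid\omega\cap S)$.

\begin{lem}[Partial conditioning]\label{lem:partial}
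White events are positively correlated under $\P_S$. Moreover, suppose that
$E_1,\dots,E_m$ are located in disjoint sets, and that every line outside $S$
meets at most $n\ge1$ of these sets. Then
\[
\P_S\Big(\bigcap_jE_j\Big)\le\prod_j\P_S(E_j)^{1/n}.
\]
\end{lem}

\begin{proof}
For the first claim, use positive correlation given $\omega$. Then apply the
Harris--FKG inequality to $\omega\setminus S$, which is allowed by Property~3 of
Definition~\ref{def:driven}. For the second claim, note that
$\P(\bigcap_jE_j\mid\omega)\le\prod_j\P(E_j\mid\omega)^{1/n}$, and apply
\eqref{eq:finner} to $\omega\setminus S$.
\end{proof}

We fix the parameters
\[
\gamma:=\frac1{4d+2},\quad J:=\frac{6d}\gamma,\quad K:=\frac{8J}{\gamma^2},\quad
s:=16K,\quad w(L):=\frac1s\Big(1-\frac1{\log L}\Big).
\]
For large $L$ we have $s\le1/w(L)\le2s$, and $\A(x,L)$ is located in $B(x,3L)$.

\begin{defn}[Plates]
A \textbf{plate} $P$ of size $L$ with normal $u$ is a box congruent to
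$[-L,L]^{d-1}\times[0,L^\gamma]$ whose short side is parallel to $u$. It is
\textbf{crossed} if it contains a black path from within distance $\sqrt d$ of
its bottom to within distance $\sqrt d$ of its top. Let $S(u,L)$ be the set of
lines that make an angle of at most $1/\log L$ with $u$. The \textbf{cost} of $P$
is
\[
F(P):=-\log\P_{S(u,L)}(P\text{ is not crossed}).
\]
\end{defn}

The crossing event is located in the $2d$-neighborhood of $P$. We prove the
following two statements by a joint induction on the real scale $L$:
\begin{align*}
(\mathrm A_L)&\qquad\P(\A(x,L))\le L^{-K}&&\text{for all }x\in\R^d,\\
(\mathrm P_L)&\qquad\E\,\e^{F(P)/w(L)}\le1+L^{-J}&&\text{for all plates $P$ of size }L.
\end{align*}

\subsection{Crossing annuli}

\begin{lem}[Annulus step]\label{lem:annulus}
Let $L$ be large and $\ell:=L^{3/4}$. Then $(\mathrm A_\ell)$ and
$(\mathrm P_{6\ell})$ imply $(\mathrm A_L)$.
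\end{lem}

\begin{proof}
On $\A(x,L)$, a black path in $B(x,3L)$ joins sites $x_1,x_2$ with
$|x_2-x_1|\ge L$. Let $u:=(x_2-x_1)/|x_2-x_1|$, and call $\langle y-x_1,u\rangle$
the height of $y$. The line through $x_1$ and $x_2$ is called the axis.

Suppose first that the path has a site $x_3$ of height in $[L/3,2L/3]$ at
distance more than $6\ell$ from the axis. All three events $\A(x_j,\ell)$ occur,
and the balls $B(x_j,3\ell)$ are disjoint. No line meets all three, because a
segment joining the first two stays within $3\ell$ of the axis.
Lemma~\ref{lem:partial} with $S=\emptyset$ and $n=2$, and a union bound over
$x_1,x_2,x_3$, bound the probability of this case by
\[
CL^{3d}\ell^{-3K/2}=CL^{3d-9K/8}\le\tfrac12L^{-K}.
\]

Otherwise, the path crosses every plate of size $6\ell$ with normal $u$ that is
centered on the axis and lies at heights in $[L/3,2L/3]$. For fixed $x_1,x_2$,
choose $M:=\lceil L^{1/8}\rceil$ such plates $P_1,\dots,P_M$ with spacing
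$L^{13/16}$. A line meeting the $2d$-neighborhoods of two of them makes an angle
of at most $CL^{-1/16}$ with $u$, so it belongs to $S(u,6\ell)$. By
Lemma~\ref{lem:partial} with $n=1$, all the plates are crossed with probability
at most
\[
\E\exp\Big(-\sum_i\e^{-F(P_i)}\Big)
\le s^s\,\E\Big[\Big(\sum_i\e^{-F(P_i)}\Big)^{-s}\Big]
\le s^sM^{-s-1}\sum_i\E\,\e^{sF(P_i)}\le CL^{-2K}.
\]
Here we used the convexity of $y\mapsto y^{-s}$ and then $(\mathrm P_{6\ell})$.
Summing over $x_1,x_2$ gives $CL^{2d-2K}\le\frac12L^{-K}$.
\end{proof}

\subsection{Blocking plates}

\begin{lem}[Plate step]\label{lem:plate}
Let $L$ be large, $\ell:=L^{\gamma/2}$ and $h:=\ell^\gamma$. Then
$(\mathrm P_\ell)$ and $(\mathrm A_{h/5})$ imply $(\mathrm P_L)$.
\end{lem}

\begin{proof}
The choice of parameters gives
\begin{equation}\label{eq:exponents}
\ell^{-J}=L^{-3d},\qquad(h/5)^{-K}=CL^{-4J},\qquad h^{2d+1}=\ell^{1/2}.
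\end{equation}
Use orthonormal coordinates in which $P=[-L,L]^{d-1}\times[0,\ell^2]$. The
lattice need not be aligned with them. Let $u$ be the normal of $P$, and put
$S:=S(u,L)\subset S':=S(u,\ell)$.

\emph{Step 1: Layers, tiles and seams.} For
$1\le i\le M:=\lceil\ell^{1/2}\rceil$, let \textbf{layer} $i$ be the slab of
heights $[i\ell^{5/4},i\ell^{5/4}+h]$. For each shift $z\in\{1,\dots,Z\}$, where
$Z:=\lfloor\ell\rfloor$, consider the \textbf{walls}
$\{y_k\in z+2\ell\Z\}$, $k<d$. They cut each layer into plates of size $\ell$.
Those that meet $P$ are called \textbf{tiles}. Let $\mathcal F(i,z)$ be the
following collection of white events, each located in the indicated
\textbf{region}.
\begin{itemize}
\item For each tile of layer $i$, the event that it is not crossed. The region
is the $2d$-neighborhood of the tile.
\item For each site $y\in P$ of layer $i$ within distance $\sqrt d$ of a wall,
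the \textbf{seam event} $\A(y,h/5)^c$. The region is $B(y,3h/5)$.
\end{itemize}
If all events in some $\mathcal F(i,z)$ occur, then $P$ is not crossed. Indeed, a
crossing of $P$ contains a black path inside layer $i$ from within $\sqrt d$ of
its bottom to within $\sqrt d$ of its top. This path either crosses a tile or
visits a site $y$ within $\sqrt d$ of a wall. In the second case $\A(y,h/5)$
occurs.

Let $\mathcal F:=\bigcup_{i,z}\mathcal F(i,z)$. It contains at most
$CMZ(L/\ell)^{d-1}+CL^{d-1+\gamma}\le L^d$ events. Since
$1-\e^{-F}\le\e^{F/w(\ell)}-1$, the hypotheses and \eqref{eq:exponents} give
\begin{equation}\label{eq:failure}
\P(E^c)\le L^{-3d}\qquad\text{for all }E\in\mathcal F.
\end{equation}

\emph{Step 2: The cost of a layer.} For $E\in\mathcal F$ put
$f_E:=-\log\P_{S'}(E)$. This is a function of the lines in $\omega\cap S'$ that
meet the region of $E$. Give $E$ the weight $w_E:=w(\ell)$ if it is a tile event,
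and $w_E:=h^d$ if it is a seam event. We claim that
\begin{equation}\label{eq:single}
w_E\log\E\,\e^{f_E/w_E}\le L^{-3d}.
\end{equation}
For tiles this follows from $(\mathrm P_\ell)$. A seam event holds if the at most
$h^d$ sites of $B(y,h/5)$ are white. By Jensen's inequality, positive correlation
and H\"older's inequality,
\[
\E\,\e^{2f_E/w_E}\le\E\prod_{x\in B(y,h/5)\cap\Z^d}\e^{2V_x/h^d}\le2 .
\]
As $w_E\ge1$, we have $\e^{f_E/w_E}-1\le\e^{f_E/w_E}(1-\e^{-f_E})$. By
Cauchy--Schwarz, the expectation of the right side is at most
$(2\P(E^c))^{1/2}\le CL^{-2J}$. This proves \eqref{eq:single}.

Define the average cost of layer $i$ and an intermediate weight by
\[
G_i:=\frac1Z\sum_{z=1}^Z\ \sum_{E\in\mathcal F(i,z)}f_E,\qquad
w':=w(L)-\frac1{s\log L}.
\]
The regions of layer $i$ lie in a slab of thickness $3h$. A line in $S'$ meets
this slab in a segment of length at most $Ch$. For all but $Ch$ shifts $z$, the
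segment is at distance more than $h$ from the walls. The line then meets at most
one tile region and no seam region of $\mathcal F(i,z)$. For each remaining shift
it meets at most $Ch^d$ regions. Averaged over $z$, the total weight of the
regions that it meets is therefore at most
\[
w(\ell)+Ch^{2d+1}/\ell=w(\ell)+C\ell^{-1/2}\le w'.
\]
So we may apply \eqref{eq:finner} to the functions $\e^{f_E/w_E}$, with exponent
$w_E/(Zw')$ for each pair $(z,E)$. Together with \eqref{eq:single}, this yields
\begin{equation}\label{eq:layer}
\E\,\e^{G_i/w'}\le\exp(L^dL^{-3d}/w')\le2 .
\end{equation}

\emph{Step 3: Lines outside $S'$ meet few bad regions.} Call $E\in\mathcal F$,
and its region, \textbf{bad} if $\P_S(E^c)>\frac12L^{-d}$. This depends only on
the lines of $\omega\cap S$ that meet the region. By \eqref{eq:failure} and
Markov's inequality, it has probability at most $\frac12L^{-d}$. Let $n\ge1$ be
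the least integer such that every line outside $S'$, whether or not it belongs to
$\omega$, meets bad regions of at most $n$ layers. Then $n$ is a function of
$\omega\cap S$.

Consider $m\ge2$ regions from different layers that are met by a common line
outside $S'$. They have diameter at most $C\ell$ and mutual distance at least
$\frac12\ell^{5/4}$. Any line meeting two of them makes an angle of at most
$C\ell^{-1/4}$ with the common line. Its angle with $u$ therefore exceeds
$1/\log\ell-C\ell^{-1/4}>1/\log L$, so it is not in $S$. Hence these $m$ regions
are bad independently. A union bound gives
$\P(n\ge m)\le L^{dm}(\frac12L^{-d})^m=2^{-m}$. In terms of $L^p$-norms,
\begin{equation}\label{eq:n}
\|n\|_{s\log L}\le C\log L .
\end{equation}

\emph{Step 4: Using many layers.} Let $\mathcal G$ be the event that all events
of $\mathcal F$ that are not bad occur. Then $\P_S(\mathcal G)\ge\frac12$. Let
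$\mathcal B_i$ be the event that, for some $z$, all bad events of
$\mathcal F(i,z)$ occur, and put $\mathcal B:=\bigcup_i\mathcal B_i$. Once
$\omega\cap S$ is fixed, these are white events. By Step~1 and
Lemma~\ref{lem:partial},
\begin{equation}\label{eq:half}
\e^{-F(P)}\ge\P_S(\mathcal G\cap\mathcal B)\ge\tfrac12\P_S(\mathcal B).
\end{equation}
Now condition on $\omega\cap S'$. In layer $i$, some shift has total cost at most
$G_i$, so $\P_{S'}(\mathcal B_i)\ge\e^{-G_i}$ by positive correlation. The event
$\mathcal B_i$ is located in the union of the bad regions of layer $i$. Thus
Lemma~\ref{lem:partial} gives
\[
\P_{S'}(\mathcal B^c)\le\prod_i(1-\e^{-G_i})^{1/n}
\le\exp\Big(-\frac1n\sum_i\e^{-G_i}\Big).
\]
Using $1-\e^{-y}\ge(1+1/y)^{-1}$ and the inequality between the harmonic and
arithmetic means, we obtain
\[
\P_{S'}(\mathcal B)\ge\frac1{1+X},\qquad\text{where }X:=\frac n{M^2}\sum_i\e^{G_i}.
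\]
Put $\tilde X:=\E[X\mid\omega\cap S]$. Jensen's inequality and \eqref{eq:half}
give $\e^{F(P)}\le2(1+\tilde X)$. Let $t:=1/w(L)$, so that
$1/t=w'+1/(s\log L)$. By H\"older's inequality, \eqref{eq:layer} and
\eqref{eq:n},
\[
\|\tilde X\|_t\le\|X\|_t
\le\frac1M\|n\|_{s\log L}\max_i\|\e^{G_i}\|_{1/w'}
\le\frac{C\log L}M\le\tfrac14\ell^{-1/3}.
\]

\emph{Step 5: Conclusion.} If $\e^{F(P)}>4$, then $\e^{F(P)}\le4\tilde X$. If
$\e^{F(P)}\le4$, then $\e^{tF(P)}-1\le C(1-\e^{-F(P)})$, because $t\le2s$.
Moreover, a crossing of $P$ forces $\A(y,h/5)$ for some site $y\in P$, so
\[
\E[1-\e^{-F(P)}]=\P(P\text{ is crossed})\le CL^{d-4J}.
\]
Since $t\ge s$ and $\gamma s/6>J$, we conclude that
\[
\E\,\e^{tF(P)}-1\le\ell^{-s/3}+CL^{d-4J}\le L^{-J}.\qedhere
\]
\end{proof}

\subsection{Initial scales and conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Choose $L_0\ge\e^2$ so that, for $L\ge L_0$, Lemmas~\ref{lem:annulus}
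and~\ref{lem:plate} apply and their hypotheses involve only scales below $L/2$.
Choose $L_1>L_0$ so that, for $L>L_1$, these scales are at least $L_0$. Let $N_0$
bound the number of sites in any ball of radius $L_1$ and in any plate of size at
most $L_1$. Set
\[
s_0:=2sN_0,\qquad\eps_0:=L_1^{-K}/N_0 .
\]
Assume \eqref{eq:criterion}, that is, $\E\,\e^{s_0V_x}\le1+\eps_0$. Then
$\E\,\e^{2V_x}\le2$, and each site is black with probability at most
$\E V_x\le\eps_0$. For $L\in[L_0,L_1]$, a union bound over the sites of $B(x,L)$
gives $(\mathrm A_L)$. A plate whose sites are all white is not crossed. So
Jensen's inequality, positive correlation and H\"older's inequality give, for the
same range of $L$,
\[
\E\,\e^{F(P)/w(L)}\le\E\prod_{x\in P\cap\Z^d}\e^{2sV_x}\le1+\eps_0\le1+L^{-J},
\]
which is $(\mathrm P_L)$. By induction on $k$, the two lemmas extend both
statements to $[L_0,2^kL_1]$ for every $k$. Since $K\ge2$, the theorem follows.
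\end{proof}

\end{document}
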